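\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}{Definition}

\newcommand\Tr{\operatorname{Tr}}
\newcommand\Ch{\operatorname{Ch}}
\newcommand\Td{\operatorname{Td}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Id{\operatorname{Id}}
\newcommand\dist{\operatorname{dist}}
\newcommand\cA{\mathcal{A}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\bbC{\mathbb C}
\newcommand\bbR{\mathbb R}
\newcommand\bbS{\mathbb S}
\newcommand\bbZ{\mathbb Z}
\newcommand\CI{{\mathcal{C}}^{\infty}}
\newcommand\IH[2]{\Psi_{\mathrm{IH},#1}^{#2}}
\newcommand\ITp[2]{\Psi_{\mathrm{ITp},#1}^{#2}}

\begin{document}
\title[Star products and the twisted index]
{Star products and the twisted index\\ by Taylor expansion}
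\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given of Melrose's two theorems on local line bundles. The
twisted Toeplitz algebroid of an arbitrary symplectic manifold, and its star
product, are obtained from the Taylor expansion of a single integral. Neither
the integral case nor the composition theorem for Heisenberg operators is
used. The real-valued index of a twisted elliptic operator is shown to be a
polynomial in the twisting class, so the formula for it follows from the
classical one by interpolation.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A (pure) star product on a symplectic manifold $(M,\omega)$ is an
associative, $\bbC[[t]]$-bilinear product on $\CI(M)[[t]]$ which is given on
functions by
\begin{equation}
f\star g=fg+t\{f,g\}+\sum_{l\ge2}t^lB_l(f,g),
\label{star}\end{equation}
with bidifferential operators $B_l.$ Existence is due to De Wilde and Lecomte
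\cite{DL}, and a geometric construction to Fedosov \cite{Fe}. For compact $M$
and integral $\omega/2\pi,$ Guillemin \cite{Gu} obtained such a product from
the Toeplitz operators of \cite{BG}. Melrose \cite{Me} removed the integrality
condition by means of local line bundles, and proved two theorems about them.
One states that every symplectic manifold carries a twisted Toeplitz algebroid
whose quotient by the smoothing kernels is a star algebra
(\cite[Theorem~3]{Me}). The other is an index formula for twisted elliptic
operators (\cite[Theorem~2]{Me}). Both are proved below, as
Theorems~\ref{toeplitz} and~\ref{index} respectively. Only definitions are
taken from \cite{Me}.

In a suitable frame, twisting by a local line bundle just inserts a factor
$e^{i\phi}$ in the composition of kernels, where $\phi$ is the flux of the
curvature through a geodesic triangle. Each theorem then comes from a Taylor
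expansion.

For the star product the expansion is in the size of the triangle. The proof
in \cite{Me} refers back to the integral case, and so to the Hermite or
Heisenberg calculus. The recent generalization by Cren, Lescure and Mohsen
\cite{CLM} rests on the Heisenberg calculus of a local groupoid. Here these
calculi are replaced by differentiation under an integral sign
(Lemma~\ref{compose}) and a Gaussian integral (Lemma~\ref{gauss}), and the
bidifferential character of the product is read off from a formula. The
devices used are known. The rescaling is that of Connes' tangent groupoid,
with Schwartz functions as in \cite{CR}. The lifting of a Gaussian idempotent
symbol follows Epstein and Melrose \cite{EM}; see also \cite{vE}. In the
compact integral case, expansions of rescaled kernels and their parity are
basic to the work of Ma and Marinescu \cite{MM} and of Charles \cite{Ch}. The
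latter is the closest precedent. It also starts from a Gaussian approximate
projector and uses Berezin's covariant symbol, but it relies on norm estimates
and spectral theory for operators on sections of a line bundle, and these are
not needed here.

For the index the expansion is in the curvature. The proof in \cite{Me}
follows \cite{MMS}. It uses complex powers, the residue trace and the
trace-defect formula to get homotopy invariance, reduces by K-theory to
signature operators, and then applies the local index theorem. For the related
projective operators there is another route, through transversally elliptic
operators \cite{MMS2,Pa}. Here the index is seen directly to be a polynomial
in the Chern class. At integral classes it is an ordinary Fredholm index, so
the one deep input is the classical Atiyah-Singer theorem, which is the
untwisted case of the statement. Flux through triangles is familiar from the
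magnetic Weyl calculus \cite{MP}, and cocycles near the diagonal were paired
with elliptic operators by Connes and Moscovici \cite{CM}. I do not know of an
earlier proof of the twisted formula by interpolation.

\section{Local line bundles}

Let $X$ be a Riemannian manifold and put
$N_\epsilon=\{\dist(x,y)<\epsilon\}\subset X^2.$ If $X$ is not compact,
$N_\epsilon$ stands instead for a small neighbourhood of the diagonal whose
closure projects properly to both factors, and all estimates are locally
uniform. We write $\int_y^x$ for integration along the short geodesic from $y$
to $x.$

\begin{definition} A \emph{local line bundle} on $X$ is a complex line bundle
$\cL$ near the diagonal of $X^2$ with smooth isomorphisms
$\cL_{(x,y)}\otimes\cL_{(y,z)}\to\cL_{(x,z)},$ written as a product, which are
defined and associative for nearby points. Only the germ at the diagonal
matters.
\end{definition}

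A line bundle $L$ on $X$ gives the example $\Hom(L)_{(x,y)}=L_x\otimes
L_y^{-1}.$ A closed 2-form $\omega$ gives another. Put
\begin{equation}
\phi_\omega(x,y,z)=\int_y^x\alpha+\int_z^y\alpha-\int_z^x\alpha,
\label{flux}\end{equation}
where $d\alpha=\omega$ on a small ball containing the triangle. This does not
depend on $\alpha$ and is smooth near the triple diagonal. \emph{It is linear
in $\omega$ and vanishes whenever two of the three points coincide.} Let
$\cL_\omega$ be the trivial bundle with a frame $\ell$ and the product
\begin{equation}
\ell(x,y)\ell(y,z)=e^{i\phi_\omega(x,y,z)}\ell(x,z).
\label{product}\end{equation}
The local frame $\ell'=\exp(-i\int_y^x\alpha)\ell$ is \emph{multiplicative},
meaning that $\ell'(x,y)\ell'(y,z)=\ell'(x,z),$ so the product is associative.

\begin{proposition}\label{normal} If $\omega/2\pi$ is any representative of
the first Chern class of a local line bundle $\cL,$ then
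$\cL\simeq\cL_\omega.$ In particular $\Hom(L)\simeq\cL_\omega$ if
$\omega/2\pi$ represents $c_1(L).$
\end{proposition}

\begin{proof} The definition of the Chern class is recalled along the way.
Each $\cL_{(x,x)}$ contains a unique non-zero idempotent $1_x.$ Multiplication
by it on either side is an idempotent isomorphism, hence the identity, and it
follows that non-zero vectors have inverses. So a non-vanishing local section
$u(x)\in\cL_{(x,p)},$ with $p$ fixed, gives a multiplicative frame
$\ell_u(x,y)=u(x)u(y)^{-1}.$ The ratio $c$ of two such frames satisfies
$c(x,y)=c(x,q)/c(y,q),$ so locally $c=e^{i(f(x)-f(y))}.$

Extend $1_x$ to a section $\nu$ of $\cL$ and put
$\alpha_u=-i\,d_x(\nu/\ell_u)|_{y=x}.$ Multiplying $\ell_u$ by $c$ subtracts
$df$ from $\alpha_u.$ Hence
\[
\omega=d\alpha_u\quad\text{and}\quad
\ell(x,y)=\exp\Big(i\int_y^x\alpha_u\Big)\ell_u(x,y)
\]
are globally defined, and they satisfy \eqref{product}. For the same reason
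the connections $d-i\alpha_u(x)+i\alpha_u(y),$ in the frames $\ell_u,$ patch
to a multiplicative connection. Its curvature in the left variable is
$-i\omega,$ so $[\omega/2\pi]$ is by definition the first Chern class. Adding
one global 1-form to all the $\alpha_u$ gives any other representative. For
$\Hom(L)$ we may instead let $u$ run over local frames of $L$ and define
$\alpha_u$ by $\nabla u=-i\alpha_uu$ for a connection on $L;$ then
$[\omega/2\pi]=c_1(L).$
\end{proof}

For a Hermitian local line bundle, $u$ and $\nu$ can be taken of unit length,
and then $\omega$ is real and the isomorphism is unitary. As in the theorems
of \cite{Me}, the Chern class is taken to be real from now on.

\section{Atiyah-Singer index formula}

Let $X$ be compact, without boundary, of dimension $n.$ The theorem of Atiyah
and Singer \cite{AS} states that an elliptic classical pseudodifferential
operator on $X$ with principal symbol $a$ has Fredholm index
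$\int_{T^*X}\Ch(a)\Td(X),$ where $\Td(X)$ is the Todd class of the
complexified cotangent bundle and $T^*X$ has the orientation customary in this
formula.

The twisted space $\Psi^m_{\cL,\epsilon}(X;E,F)$ consists of the classical
pseudodifferential kernels of order $m,$ from $E$ to $F,$ which are supported
in $N_\epsilon$ and have coefficients in $\cL.$ They are composed using the
product of $\cL.$ For small supports this is associative, since in a
multiplicative frame it is ordinary composition. In the frame $\ell$ of
Proposition~\ref{normal} the twisted kernels become ordinary ones, and their
composition is the case $g=e^{i\phi_\omega}$ of
\[
(A\circ_gB)(x,z)=\int_XA(x,y)\,g(x,y,z)\,B(y,z)\,dy,\qquad g\in\CI(X^3).
\]

\begin{lemma}\label{weight} If $A$ and $B$ have orders $m$ and $m',$ and $g$
vanishes to order $k\ge0$ at $x=y,$ then $A\circ_gB$ is pseudodifferential of
order $m+m'-k.$ If this order is less than $-n$ and the composite acts on a
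single bundle, then
\begin{equation}
\Tr(A\circ_gB)=\Tr\big((g^\flat A)B\big),\qquad g^\flat(x,y)=g(x,y,x),
\label{trace}\end{equation}
where $g^\flat$ multiplies the kernel of $A.$
\end{lemma}

\begin{proof} Let $k=0.$ If $g=u(x)v(y)w(z)$ then $A\circ_gB=uAvBw,$ and
\eqref{trace} is cyclicity of the trace. By a partition of unity and Fourier
series, any $g$ is a rapidly convergent sum of such products, so both claims
follow from the continuity of composition and of the trace. For general $k,$
Taylor's formula gives a finite sum $g=\sum r_j(x,y)g_j(x,y,z)$ with each
$r_j$ vanishing to order $k$ on the diagonal. The kernel $r_jA$ has order
$m-k,$ and the first case applies to each term of
$A\circ_gB=\sum(r_jA)\circ_{g_j}B.$
\end{proof}

\begin{theorem}\label{index} Let $\cL$ have first Chern class
$[\omega/2\pi]\in H^2(X;\bbR)$ and let $A\in\Psi^m_{\cL,\epsilon}(X;E,F)$ be
elliptic, with $\epsilon$ small. Then $A$ has parametrices
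$B\in\Psi^{-m}_{\cL,\epsilon'}(X;F,E)$ for all small $\epsilon'>0,$ and for
each of them the number $\ind(A)=\Tr(AB-\Id_F)-\Tr(BA-\Id_E)$ is given by
\begin{equation}
\ind(A)=\int_{T^*X}\Ch(\sigma_m(A))\Td(X)\exp(\omega/2\pi).
\label{formula}\end{equation}
In particular the index is real, independent of $B,$ homotopy invariant and
additive under composition and direct sums, and it defines a homomorphism
$K(\overline{T^*X},S^*X)\to\bbR.$
\end{theorem}

\begin{proof} Choose line bundles $L_1,\dots,L_b$ whose Chern classes,
represented by real forms $\omega_j/2\pi,$ are a basis of $H^2(X;\bbR).$ For
$s\in\bbR^b$ put $\omega_s=\sum s_j\omega_j.$ Let $\phi_s$ be
$\phi_{\omega_s}$ times a fixed cutoff equal to $1$ near the triple diagonal;
it is linear in $s.$ Denote the product $\circ_g$ by
\[
*_s\ \text{ if }\ g=e^{i\phi_s},\qquad
\bullet_s\ \text{ if }\ g=\sum_{k=0}^n\frac{(i\phi_s)^k}{k!}.
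\]
By Proposition~\ref{normal}, composition twisted by $\cL$ is $*_s$ for some
$s.$ We keep the ordinary kernel $A$ fixed and prove the theorem for all $s$
at once.

Since $\phi_s$ vanishes at $x=y$ and at $x=z,$ Lemma~\ref{weight} gives the
following for operators $S$ and $T$ whose orders add up to $\mu.$
\begin{enumerate}
\item[(a)] $S*_sT-ST$ has order $\mu-1.$
\item[(b)] $S*_sT-S\bullet_sT$ has order $\mu-n-1,$ and has trace zero if
$\mu\le0.$
\item[(c)] $\Tr(S*_sT)=\Tr(ST)=\Tr(TS)=\Tr(T*_sS)$ if $\mu<-n.$
\end{enumerate}

Take $G$ with principal symbol $\sigma_m(A)^{-1}.$ By (a), $R=\Id-A*_sG$ has
order $-1,$ so an asymptotic sum of
\begin{equation}
G+G*_sR+(G*_sR)*_sR+\cdots
\label{neumann}\end{equation}
is a right parametrix. Supports can be kept as small as we wish, because
cutting off near the diagonal changes a kernel by a smooth one. There is
likewise a left parametrix, so the parametrix is two-sided and unique modulo
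smoothing.

Keep the first $n+1$ terms of \eqref{neumann} and replace every $*_s,$
including the one in $R,$ by $\bullet_s.$ The result, $C_s,$ is a polynomial
in $s.$ If $B$ is any parametrix for $*_s$ then $B-C_s$ has order $-m-n-1,$ by
(b). So (c) allows $B$ to be replaced by $C_s$ in the definition of the index,
and (b) then allows $*_s$ to be replaced by $\bullet_s$:
\begin{equation}
\ind_s(A)=\Tr(A\bullet_sC_s-\Id_F)-\Tr(C_s\bullet_sA-\Id_E).
\label{polynomial}\end{equation}
Both operators here are polynomials in $s$ whose values, and hence whose
coefficients, have order $-n-1.$ Thus $\ind_s(A)$ is a polynomial in $s.$

If $s\in\bbZ^b$ then $\cL_{\omega_s}\simeq\Hom(L)$ with
$L=\bigotimes L_j^{s_j}.$ This makes $A$ an ordinary elliptic operator from
$E\otimes L$ to $F\otimes L,$ with symbol $\sigma_m(A)\otimes\Id_L$ and
parametrix $B,$ so $\ind_s(A)$ is its Fredholm index. Since
$\Ch(L)=\exp(\omega_s/2\pi),$ the Atiyah-Singer theorem gives \eqref{formula}
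for these $s.$ The two sides of \eqref{formula} are therefore polynomials in
$s$ which agree on $\bbZ^b,$ and so they agree on $\bbR^b.$

The remaining assertions hold because the right side of \eqref{formula} is a
real additive function of the K-class of the symbol.
\end{proof}

\section{Heisenberg kernels}

Now let $(M,\omega)$ be any symplectic manifold, of dimension $2n,$ with a
positive compatible almost complex structure $J$ and the metric
$\langle u,v\rangle=\omega(u,Jv).$ Integrals over $M$ and its tangent spaces
are taken with the density $(2\pi)^{-n}\omega^n/n!.$ All charts are Darboux
charts, so this density is constant in them. Write $\phi=\phi_\omega.$

The circle bundle of $\cL_\omega$ has points $e^{i\theta}\ell(x,y).$ Along
$D=\{x=y,\ \theta=0\}$ its connection form, which fixes the parabolic
direction, is $d\theta.$ The space $\IH\epsilon m$ of invariant Heisenberg
kernels consists of the distributions $A(x,y,\theta),$ supported over
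$N_\epsilon,$ which are smooth away from $D$ and parabolic conormal at $D.$
This means that, once $A$ is cut off near $D,$ in each chart
\begin{equation}
\begin{gathered}
a(x,\xi,\tau)=\iint e^{i(w\cdot\xi+\theta\tau)}A(x,x+w,\theta)\,dw\,d\theta
\sim\sum_{j\ge0}a_j(x,\xi,\tau),\\
a_j(x,r\xi,r^2\tau)=r^{m-j}a_j(x,\xi,\tau),\qquad r>0.
\end{gathered}
\label{symbol}\end{equation}
The $a_j$ are smooth for $(\xi,\tau)\ne0,$ the expansion may be
differentiated, and $a_0$ is the Heisenberg symbol. As usual the condition
does not depend on the chart, asymptotic sums exist, and every such symbol
comes, up to a rapidly decreasing error, from a kernel supported arbitrarily
close to $D$ (see \cite{BGr}). Nothing else about Heisenberg operators will be
assumed.

By \eqref{product}, the composition of kernels is
\[
(AB)(x,z,\theta)=\iint
A(x,y,\theta')B\big(y,z,\theta-\theta'-\phi(x,y,z)\big)\,d\theta'\,dy.
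\]
In a multiplicative frame over $U\times U$ this is the composition of
$\bbS$-invariant operators on $U\times\bbS.$ These operators and their
transposes preserve smoothness, so composition is associative and the smooth
kernels form an ideal. We work modulo this ideal. Supports may then be taken
close to $D$ and $\theta$ treated as a real variable. The Fourier transforms
$A_\tau=\int e^{i\theta\tau}A\,d\theta$ satisfy
\begin{equation}
(AB)_\tau(x,z)=\int A_\tau(x,y)B_\tau(y,z)e^{i\tau\phi(x,y,z)}\,dy.
\label{tau}\end{equation}

For $A$ of order $m$ put, in a chart,
\begin{equation}
\tilde A(x,v,h)=h^{2n+m}A_\tau(x,x+hv),\qquad \tau=h^{-2},\quad 0<h\le1.
\label{rescale}\end{equation}
The Fourier transform of $\tilde A$ in $v$ is
\begin{equation}
h^ma(x,\eta/h,h^{-2})\sim\sum_jh^ja_j(x,\eta,1).
\label{taylor}\end{equation}
The remainder after $N$ terms is $O(h^N)$ as a symbol of order $m-N$ in
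$\eta,$ and remains so under $\partial_x$ and $h\partial_h.$ So \eqref{taylor}
is smooth in $(x,h),$ down to $h=0,$ with values in the symbols of order $m.$

The kernel is (upper) \emph{Hermite}, written $A\in\cI^m,$ if all the $a_j$
vanish for $\tau\le0.$ For a distribution supported near $D,$ membership of
$\cI^m$ is equivalent to the two conditions:
\begin{enumerate}
\item[(H1)] $A_\tau(x,y)$ is smooth, and rapidly decreasing with all
derivatives as $\tau\to-\infty;$
\item[(H2)] $\tilde A$ is smooth in $(x,h),$ down to $h=0,$ with values in the
Schwartz functions of $v.$
\end{enumerate}
Indeed $a_j$ vanishes to infinite order at $\tau=0$ exactly when
$a_j(x,\cdot,1)$ is Schwartz, so the conditions are necessary. Conversely, the
Taylor series of $\tilde A$ defines the $a_j$ through \eqref{taylor}, and a
remainder $h^{N-m}r(x,h\xi,h),$ with $r$ Schwartz in its middle variable,
satisfies the parabolic symbol estimates of order $m-N$ in $\tau\ge1.$

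\begin{lemma}\label{compose} If $A\in\IH\epsilon m$ and $B\in\cI^{m'}$ then
$AB\in\cI^{m+m'}$ and
\begin{equation}
\begin{gathered}
\widetilde{AB}(x,v,h)=\int\tilde A(x,u,h)\,\tilde B(x+hu,v-u,h)\,e^{i\Phi}\,du,\\
\Phi=h^{-2}\phi(x,x+hu,x+hv).
\end{gathered}
\label{main}\end{equation}
The phase $\Phi$ is smooth down to $h=0,$ where it equals
$-\frac12\omega(u,v),$ and \eqref{main} may be expanded in $h$ under the
integral sign.
\end{lemma}

\begin{proof} The formula is \eqref{tau} with $y=x+hu$ and $z=x+hv.$ Since
$\phi$ vanishes at $y=x$ and at $z=x,$
\begin{equation}
\Phi=\sum c_{jk}(x,hu,hv)u_jv_k
\label{phase}\end{equation}
with smooth $c_{jk}.$ Take $\alpha=\frac12\omega(y-x,dy)$ in \eqref{flux}.
Magnified by $1/h,$ the geodesic triangle tends to the straight one with
successive vertices $v,u,0,$ so $\Phi=\frac12\omega(v,u)$ at $h=0.$

On the support of the integrand $hu$ and $hv$ are small. So we may cut off the
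$c_{jk},$ and $\tilde B$ in its first variable, to have compact support. All
derivatives of $e^{i\Phi}$ are then polynomially bounded in $(u,v).$ Write
$\tilde A=(1-\sum\partial_{u_j}^2)^NA'$ with $2N>m+2n.$ By \eqref{taylor},
$A'$ and its derivatives in $(x,h)$ are continuous and rapidly decreasing in
$u.$ After integration by parts, the integrand and all its derivatives in
$(x,v,h)$ are
\[
O\big((1+|u|)^{-L}(1+|v-u|)^{-L}\big)\quad\text{for every }L.
\]
This proves (H2) and justifies the expansion. For $\tau\le2,$ the
distributions $A_\tau(x,x+\cdot)$ and their derivatives in $(x,\tau)$ have
fixed order and polynomial growth in $\tau.$ So (H1) passes from $B$ to $AB$
by \eqref{tau}.
\end{proof}

Let $\cA$ be the algebra $\cI^0$ modulo smooth kernels. An element of $\cA$ is
determined by the Taylor series in $h$ of its rescaled kernels. Multiplication
of $A_\tau$ by $\tau^{-1/2},$ for large $\tau,$ makes $\cA$ a torsion-free
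$\bbC[[h]]$-algebra, and it is $h$-adically complete by asymptotic summation.
A function $f\in\CI(M)$ acts on the left and on the right, multiplying $\tilde
A$ by $f(x)$ and by $f(x+hv).$ The function $\sigma(A)=\tilde A|_{h=0}$ on
$TM$ vanishes exactly when $A\in h\cA,$ and by Lemma~\ref{compose}
\[
\sigma(AB)=\sigma(A)\#\sigma(B),\qquad
(k\#k')(v)=\int k(u)k'(v-u)e^{-i\omega(u,v)/2}\,du.
\]

Call a kernel \emph{even} if $a_j(x,-\xi,\tau)=(-1)^ja_j(x,\xi,\tau)$ in every
chart. The Taylor series of $\tilde A$ is then invariant under
$(v,h)\mapsto(-v,-h),$ and for Hermite kernels the converse holds. The action
of functions preserves evenness. So does the product \eqref{main}, by
\eqref{phase} and the substitution $u\mapsto-u.$

\section{Star products}

Put $\gamma(v)=e^{-|v|^2/4}$ on each tangent space. Its Fourier transform,
$2^ne^{-|\eta|^2},$ is the Weyl symbol of the projection onto the ground state
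of the harmonic oscillator defined by $J.$ So a kernel $P\in\cI^0$ has this
field of projections as its Heisenberg symbol exactly when $\sigma(P)=\gamma.$

\begin{lemma}\label{gauss} We have $\gamma\#\gamma=\gamma,$ and
$\gamma\#(\xi\gamma)=\frac12(\xi-i\xi\circ J)\gamma$ for any linear form
$\xi.$ If $k$ is Schwartz and $\gamma\#k=k=k\#\gamma,$ then $k=k(0)\gamma.$
\end{lemma}

\begin{proof} The form $(u|v)=\langle u,v\rangle-i\omega(u,v)$ is complex
linear in $u$ and antilinear in $v.$ Expanding $|v-u|^2$ gives
\[
\frac{(\gamma\#k)(v)}{\gamma(v)}=\int e^{(v|u)/2}k(u)\gamma(u)\,du,\qquad
\frac{(k\#\gamma)(v)}{\gamma(v)}=\int e^{(u|v)/2}k(u)\gamma(u)\,du.
\]
The first function is holomorphic and the second antiholomorphic, so if both
equal $k/\gamma$ then this is constant. Next, $\gamma^2du$ is the standard
Gaussian probability measure, and is invariant under multiplication by unit
complex numbers. So for $k=\gamma$ only the constant term of the exponential
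contributes to the first integral, and gives $1.$ For $k=\xi\gamma$ only the
linear term, $\frac12\langle v,u\rangle-\frac i2\langle Jv,u\rangle,$
contributes, and gives $\frac12\xi(v)-\frac i2\xi(Jv).$
\end{proof}

Let $\Delta=\operatorname{div}\operatorname{grad}.$ The Poisson bracket is
$\{f,g\}=-\langle df\circ J,dg\rangle,$ so that $\{x_j,y_j\}=1$ when
$\omega=\sum dx_j\wedge dy_j.$

\begin{theorem}\label{toeplitz} On any symplectic manifold, for any positive
compatible $J$ and all small $\epsilon,$ there is an even Hermite kernel
$P=P_\epsilon\in\IH\epsilon0$ with $P^2=P$ modulo smoothing, whose symbol is
the field of ground state projections of $J.$ The Toeplitz kernels
\[
\ITp\epsilon m=P_{\epsilon/3}\IH{\epsilon/3}mP_{\epsilon/3},
\]
with the smooth kernels appended, form an algebroid, and
$f\mapsto P(f-\frac14h^2\Delta f)P$ induces an isomorphism
\begin{equation}
\CI(M)[[h]]\simeq\ITp\epsilon0/\ITp\epsilon{-\infty}.
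\label{quotient}\end{equation}
Under it, composition becomes the $\bbC[[h]]$-bilinear extension of a star
product \eqref{star} with $t=h^2/2i,$ and the even Toeplitz kernels correspond
to $\CI(M)[[t]].$
\end{theorem}

\begin{proof} \emph{The projector.} Cut off
$\tau^n\exp(-\tau\dist(x,y)^2/4)$ to large positive $\tau$ and to a
neighbourhood of the diagonal. Since
$\dist(x,x+w)^2=\sum g_{jk}(x,w)w_jw_k,$ with $g_{jk}$ smooth and positive
definite, the result satisfies (H1) and (H2). It defines an even element
$q\in\cA$ with $\sigma(q)=\gamma,$ and $r=q^2-q\in h\cA$ by
Lemma~\ref{gauss}. Now use the classical iteration for lifting idempotents.
The element $q'=3q^2-2q^3$ satisfies
\[
q'-q=r-2qr,\qquad (q')^2-q'=4r^3-3r^2.
\]
So the iterates converge $h$-adically to an even $p\in\cA$ with $p^2=p$ and
$\sigma(p)=\gamma.$ Let $P_\epsilon$ be any representative of $p$ supported
over $N_\epsilon.$

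By Lemma~\ref{compose}, $PAP=P(AP)$ is Hermite for every Heisenberg kernel
$A.$ Thus, modulo smoothing, the Toeplitz kernels of order $m$ are exactly the
$K\in\cI^m$ with $K=PKP.$ They are therefore closed under composition, for
small supports, and the quotient in \eqref{quotient} is the algebra $p\cA p.$

\emph{The quotient.} Define $\bbC[[h]]$-linear maps
\[
\CI(M)[[h]]\overset{T}\longrightarrow p\cA p
\overset{\beta}\longrightarrow\CI(M)[[h]]
\]
by $Tf=pfp$ and by letting $\beta(K)$ be the Taylor series of
$\tilde K(x,0,h)=h^{2n}K_\tau(x,x),$ which does not depend on the chart. A
non-zero element of $p\cA p$ is $h^jK$ with $K\in p\cA p$ and
$\sigma(K)\ne0.$ By Lemma~\ref{gauss}, $\sigma(K)$ is $\gamma$ times the
constant term of $\beta(K).$ Hence $\beta$ is injective.

In the integral \eqref{main} for $(pf)p,$ the function $f$ enters only through
the factor $f(x+hu).$ So
\begin{equation}
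\widetilde{Tf}\sim\sum_jh^j\sum_{|\kappa|\le j}
s_{j\kappa}(x,v)\,\partial^\kappa f(x),\qquad s_{00}=\gamma,
\label{jets}\end{equation}
with Schwartz coefficients independent of $f.$ At $v=0$ the odd powers of $h$
drop out, since $Tf$ is even. Thus
$\beta T=\Id+\sum_{l\ge1}h^{2l}D_l$ with differential operators $D_l,$ and the
Neumann series gives an inverse of the same form. Since $\beta$ is injective
and $\beta T$ is bijective, $T$ is bijective. Moreover $T$ and
$T^{-1}=(\beta T)^{-1}\beta$ match the series in $h^2$ with the even elements.

\emph{The product.} Transported by $T,$ the product of $p\cA p$ is
\begin{equation}
f\star'g=(\beta T)^{-1}\beta(Tf\,Tg).
\label{explicit}\end{equation}
It is associative, with unit $1.$ Inserting \eqref{jets} into \eqref{main}
shows that each of its coefficients is a bidifferential operator. Only even
powers of $h$ occur, because $Tf\,Tg$ is even for $f,g\in\CI(M).$

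To find the coefficient of $h^2,$ note that $p^2=p$ implies
\[
Tf\,Tg-T(fg)=p\,[p,f]\,[p,g].
\]
The rescaled kernel of $[p,f]$ is $(f(x+hv)-f(x))\tilde P,$ so $[p,f]$ is $h$
times an element with symbol $df\,\gamma.$ By Lemma~\ref{gauss} the
coefficient is
\begin{align*}
\big(\gamma\#(df\,\gamma)\#(dg\,\gamma)\big)(0)
&=-\frac12\int(df-i\,df\circ J)(u)\,dg(u)\,\gamma(u)^2\,du\\
&=-\frac12\langle df,dg\rangle+\frac1{2i}\{f,g\}.
\end{align*}
Finally put $U=\Id-\frac14h^2\Delta,$ so that the map in the statement is
$TU.$ Since $\Delta(fg)-f\Delta g-g\Delta f=2\langle df,dg\rangle,$
\[
f\star g=U^{-1}(Uf\star'Ug)=fg+\frac{h^2}{2i}\{f,g\}+O(h^4),
\]
which is a product of the form \eqref{star}.
\end{proof}

In \cite{Me} the quotient \eqref{quotient} is written $\CI(M)[[\rho]].$ One
step in the Heisenberg order is a factor $h=\tau^{-1/2},$ so $\rho$ is $h$ if
all Heisenberg kernels are admitted, and is $h^2$ if only the even ones are.
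Theorem~\ref{toeplitz} covers both readings, with the same star product.

\end{document}
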